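\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Que}[Thm]{Question}
\newtheorem*{ConNot}{Conventions and Notations}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@Thm\makeatother

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\GG}{\mathcal G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MCC}{\mathrm{MCC}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Desuspending the looseness obstructions of Nielsen theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be an $n$-manifold which has more than two elements in its fundamental group, or is orientable with fundamental group $\ZZ_2$. Koschorke showed that the obstruction to moving a map $f\colon S^m\to N$ away from itself vanishes after one suspension. Whether the obstruction itself vanishes has been open for groups of prime order. We prove that it does, for all $m$, with one possible exception: $\pi_1(N)=\ZZ_2$, $n\equiv2\ (4)$, $m\ge2n$, and $N$ is not spin but its double cover is. It follows that the minimum number of coincidence components of any two maps is $0$ or $\#\pi_1(N)$. In the root case, by contrast, the suspension does lose information. We answer a question of Koschorke by constructing roots which cannot be removed although their nonstabilized Nielsen number is zero.
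\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a connected smooth $n$-manifold without boundary, put $k=\#\pi_1(N)$, and let $m,n\ge2$. A pair of maps $f_1,f_2\colon S^m\to N$ is \emph{loose} if it is homotopic to a pair without coincidences. The pair $(f,f)$ is \emph{loose by small deformation} if $f$ has arbitrarily close approximations which nowhere agree with it. By Dold and Gon\c calves \cite{DG} this happens exactly when $f^*TN$ has a nowhere vanishing section, that is, when $[f]$ is killed by the boundary homomorphism
\[
\partial\colon\pi_m(N)\to\pi_{m-1}(S^{n-1})
\]
of the unit tangent bundle.

Koschorke \cite{K1,K2} studied looseness by means of a bordism invariant
\[
\omega^\#(f_1,f_2)\in\pi_m(S^n\wedge(\Omega N)^+)
\]
and the resulting Nielsen number $\mathrm N^\#(f_1,f_2)$. The invariant $\omega^\#(f,f)$ vanishes if and only if the suspension $E\partial[f]$ does \cite[1.15]{K2}. His vanishing theorem \cite[1.21]{K2} states that $E\circ\partial=0$ if $k>2$, or if $k=2$ and $N$ is orientable. This yields looseness in the dimensions where $E$ is injective, for instance for $m<2n-2$.

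In general $E$ is not injective on the image of $\partial$. For $N=\RP(n)$ injectivity fails when $m=2n-2$, $n=16,32,64$, and when $m=2n-1$, $n\equiv2\ (4)$, $n\ge6$; see \cite{GR,KR}. In \cite[\S1]{K4} Koschorke proved $\partial=0$ for all $m$ provided $\pi_1(N)$ has a nontrivial proper subgroup. His argument uses an intermediate covering space. It leaves out the groups of prime order, for which we know of no general result beyond the injectivity range of $E$ (compare \cite[Question D]{K3}). Our main theorem treats these groups.

\begin{Thm}\label{main}
Assume that

{\rm(i)} $k>2$; or

{\rm(ii)} $k=2$, $N$ is orientable, and at least one of the following holds:
\begin{itemize}
\item[(a)] $n\not\equiv2\ (4)$;
\item[(b)] $N$ is spin;
\item[(c)] the universal cover of $N$ is not spin;
\item[(d)] $m\le2n-1$.
\end{itemize}
Then $\partial=0$. Thus $(f,f)$ is loose by small deformation for every map $f\colon S^m\to N$.
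\end{Thm}

Even-dimensional spheres and real projective spaces show that neither $k\ge2$ nor orientability can be dropped. Condition (d) includes both of the critical dimensions mentioned above. We have not been able to remove conditions (a)--(d) altogether.

\begin{Que}\label{open}
Let $N$ be closed and orientable with $k=2$ and $n\equiv2\ (4)$. Suppose that $N$ is not spin but its double cover is. Does $\partial$ vanish also for $m\ge2n$?
\end{Que}

Part (i) of theorem \ref{main} comes from a principle which does not involve the fundamental group.

\begin{Thm}\label{three}
If three maps $f_1,f_2,f_3\colon S^m\to N$ are pairwise coincidence free, then $(f_1,f_1)$ is loose by small deformation.
\end{Thm}

In part (ii) the two liftings of $f$ are the only disjoint maps at hand, and most of the work is needed there. We use a constant map in place of the missing third one. This gives a section of $f^*TN$ whose zero set consists of two parallel copies of one manifold, with opposite indices. The obstruction to cancelling them is a Whitehead product on the odd sphere $S^{n-1}$. Such a product depends only on a high suspension of its argument, and that suspension can be computed by bordism.

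Question 4.4 of \cite{K2} asks about Grassmann manifolds, which need not satisfy the assumptions of theorem \ref{main}. It has an elementary answer.

\begin{Pro}\label{grass}
Let $N$ be the Grassmann manifold of real (oriented or not), complex or quaternionic $j$-planes in $r$-space, $2\le j\le r-2$. Then $\partial=0$ for all $m$.
\end{Pro}

Next let $\MCC(f_1,f_2)$ be the least number of path components of the coincidence set, taken over all pairs homotopic to $(f_1,f_2)$. The restrictions which \cite[1.31]{K2} imposes on its lower bound $\mathrm N^\#(f_1,f_2)$ carry over to the minimum number itself. Write $i\colon N\setminus\{*\}\to N$ for the inclusion.

\begin{Thm}\label{mcc}
Let $n\ge3$ and assume that $\partial=0$ on $\pi_m(N)$, as in theorem \ref{main}. Then for all $[f_1],[f_2]\in\pi_m(N)$
\[
\MCC(f_1,f_2)=\begin{cases}0&\text{if }[f_1]-[f_2]\in i_*\pi_m(N\setminus\{*\}),\\ k&\text{otherwise.}\end{cases}
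\]
\end{Thm}

It is natural to expect the Wecken equality $\MCC=\mathrm N^\#$ here. By theorem \ref{mcc} this amounts to the exactness of
\begin{equation}\label{seq}
\pi_m(N\setminus\{*\})\xrightarrow{\ i_*\ }\pi_m(N)\xrightarrow{\ \deg^\#\ }\pi_m(S^n\wedge(\Omega N)^+),
\end{equation}
where $\deg^\#(f)=\omega^\#(f,y_0)$ for a constant map $y_0$. The sequence is exact for $m\le2n-3$ and for spheres and projective spaces \cite[6.5]{K1}. Koschorke asked whether it always is (\cite[Question 1.12]{K2}, see also \cite{K3}). The answer is negative.

\begin{Thm}\label{roots}
{\rm(i)} For every odd prime $p$ and every integer $k\ge1$ there are a closed manifold $N$ of dimension $2p+1$ with $\pi_1(N)=\ZZ_k$ and a map $f\colon S^{2p^2-1}\to N$ such that
\[
\deg^\#(f)=0,\qquad \mathrm N^\#(f,y_0)=0,\qquad \MCC(f,y_0)=k.
\]

{\rm(ii)} There is a closed simply connected $16$-manifold $N$ for which \eqref{seq} is not exact when $m=30$. Hence the general bound $m\le2n-3$ is sharp.
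\end{Thm}

\begin{ConNot}
$M$ denotes the universal cover of $N$; note that $\partial$ is the same for $M$ and $N$. We write $e=(0,\dots,0,1)\in\RR^n$ and regard $SO(n-1)$ as the stabilizer of $e$. Elements of homotopy groups of spheres are named as in \cite{T1}. Families of diffeomorphisms have compact parameter spaces and are constructed or deformed by parametrized isotopy extension \cite{P}.
\end{ConNot}

\section{Looseness}\label{sec2}

In this section we prove theorem \ref{three}, part (i) of theorem \ref{main}, and proposition \ref{grass}.

Let $f$ be a smooth map from $S^m=D^m/S^{m-1}$ into a manifold, with value $a$ at the base point. Suppose that $\Psi_x$, $x\in D^m$, is a family of diffeomorphisms with $\Psi_x(f(x))=a$. The derivatives of the $\Psi_x$ trivialize the pulled back tangent bundle over $D^m$. Hence, for any nonzero tangent vector $v$ at $a$,
\begin{equation}\label{crit}
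\partial[f]=0\iff S^{m-1}\to T_a\setminus\{0\},\ x\mapsto d\Psi_x(v),\text{ is nullhomotopic.}
\end{equation}

\begin{Lem}\label{dipole}
Let $a\ne b$ be interior points of an embedded closed ball in an $n$-manifold. Let isomorphisms $T_a\to\RR^n$ and $T_b\to\RR^n$ be given which induce opposite orientations of the ball. Then there is a smooth $\RR^n$-valued function $V$ which equals $e$ outside the ball, vanishes exactly at $a$ and $b$, and has the given derivatives there.
\end{Lem}

\begin{proof}
Define $V$ near $a$ and $b$ by the given linear maps in charts. The two local degrees add up to zero, so Hopf's extension theorem applies.
\end{proof}

A related fact is used in \cite[\S1]{K4}: the boundary sphere of a puncture injects on homotopy groups when $\pi_1(N)\ne0$.

\begin{proof}[Proof of theorem \ref{three}]
We may take the $f_i$ smooth. Let $a_i$ be their values at the base point. Choose diffeomorphisms $\Psi_x$, $x\in D^m$, with $\Psi_x(f_i(x))=a_i$ for $i=1,2,3$. For $x\in S^{m-1}$ they fix all three points.

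Let $V$ be as in lemma \ref{dipole}, with zeros $a_1,a_2$. Let $\beta$ be a smooth path from $a_1$ to $a_3$ with $v=\beta'(0)\ne0$ which avoids $a_1$ and $a_2$ for $t>0$. Then
\[
(x,t)\mapsto t^{-1}\,V(\Psi_x(\beta(t))),\qquad x\in S^{m-1},\ 0<t\le1,
\]
has no zeros. It extends continuously to $t=0$ by $dV(d\Psi_x(v))$, and it is constant for $t=1$. Now apply \eqref{crit}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}\,{\rm(i)}]
Apply theorem \ref{three} to three different liftings $S^m\to M$ of $f$.
\end{proof}

\begin{proof}[Proof of proposition \ref{grass}]
The tangent bundle is $\mathrm{Hom}(\gamma,\gamma^\perp)$, where $\gamma$ is the tautological bundle. So $f^*TN$ has an orthogonal clutching function $A$ whose values preserve the rank of homomorphisms. If $v$ is a unit vector of rank one, the map $x\mapsto A(x)v$ into $S^{n-1}$ misses the vectors of rank two. It is therefore nullhomotopic.
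\end{proof}

\section{Selfcoincidences in the case of two sheets}\label{sec3}

In this section we prove theorem \ref{main}\,(ii). Thus $M$ carries a free orientation preserving involution $g$ with quotient $N$. If $N$ is noncompact or $n$ is odd, $N$ has a vector field without zeros. There is no such surface $N$. For $n=4$ the suspension $E$ is injective, as $S^3$ is a group, and \cite[1.15, 1.21]{K2} applies. So we assume that $M$ is closed and that $n\ge6$ is even.

We need the following case of a formula of Barcus and Barratt \cite{BB}, for generalized Whitehead products \cite{Ar}.

\begin{Lem}\label{bb}
If $q\ge3$ is odd, $X$ is a finite complex and $\varphi\colon\Sigma X\to S^q$, then
\[
[\varphi,\iota_q]=\pm[\iota_q,\iota_q]\circ E^{q-1}\varphi .
\]
\end{Lem}

\begin{proof}
The adjoint of $\varphi$ factors through a stage $J_j$ of the James construction on $S^{q-1}$, so we may take $X=J_j$. The adjoints of the two sides are maps $J_j\wedge S^{q-1}\to\Omega S^q$. The projection from $(S^{q-1})^{j+1}$ has a section after suspension, so it suffices to compare them in the group $[(S^{q-1})^{j+1},\Omega S^q]$. There they are $[x_1\cdots x_j,y]$ and $[x_1,y]\cdots[x_j,y]$, where $x_1,\dots,x_j,y$ are given by the factors. These agree because all triple commutators of the generators vanish. Indeed $[[\iota_q,\iota_q],\iota_q]$ is killed by $3$ (Jacobi identity) and by $2$ (as $q$ is odd).
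\end{proof}

\subsection*{The fixed data}
Let $\tau=\mathrm{diag}(-1,\dots,-1,1)$. This matrix reverses orientation, fixes $e$ and commutes with $SO(n-1)$.

An embedded essential circle in $N$ has as preimage an invariant circle $Z\subset M$. Choose an embedded disc bounded by $Z$ and a closed ball $B$ containing this disc in its interior. Fix oriented coordinates on $B$. Since $N$ is orientable, $Z$ has an invariant oriented tubular neighbourhood
\[
U=(\RR/2\ZZ)\times\RR^{n-1}\subset B,\qquad g(u,v)=(u+1,v).
\]
Put $\zeta(u)=(u,0)$, $a=\zeta(0)$ and $b=\zeta(1)=ga$. The product structure gives an invariant framing $F(z)\colon T_zM\to\RR^n$ on $U$. We use it to identify $T_aM$ and $T_bM$ with $\RR^n$; then $dg=\id$ at both points.

In the coordinates of $B$ the restriction $F|Z$ is a loop in $GL_n^+$. Let $\eps\in\ZZ_2$ be its homotopy class. The disc projects to a map $\RP(2)\to N$, and $\eps$ is the obstruction to extending a framing of $TN$ over its $2$-cell. So $\eps$ is the value of $w_2(N)$ on this map, and $\eps=0$ if $N$ is spin. If $M$ is not spin, we can change $\eps$ by adding to the disc a $2$-sphere on which $w_2(M)$ is nonzero. Therefore
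\begin{equation}\label{epszero}
\text{in cases (b) and (c) we may assume }\eps=0 .
\end{equation}

By lemma \ref{dipole} there is a function $V\colon M\to\RR^n$, equal to $e$ outside a compact subset of $U$, whose only zeros are $a$ and $b$, with $dV(a)=\id$ and $dV(b)=\tau$. We take it linear near $a$ and $b$ in the coordinates of $U$.

\begin{Lem}\label{L}
There are a loop $\ell_s$ at the identity of $SO(n)$ and a smooth homotopy $L_s\colon M\to\RR^n$ from $L_0=V\circ g$ to $L_1=\tau\circ V$ with these properties. Each $L_s$ equals $e$ outside the interior of $B$ and vanishes exactly at $a$ and $b$, and
\[
dL_s(a)=\ell_s\tau,\qquad dL_s(b)=\id .
\]
\end{Lem}

\begin{proof}
The maps $Vg$ and $\tau V$ agree near $a$, near $b$ and outside $U$. Let $B_0$ be $B$ with small balls around $a$ and $b$ removed. The obstructions to a homotopy in $\RR^n\setminus\{0\}$ relative to $\partial B_0$ lie in
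\[
H^{n-1}(B_0,\partial B_0;\ZZ)=0\quad\text{and}\quad H^n(B_0,\partial B_0;\pi_n(S^{n-1}))=\ZZ_2 .
\]
The $J$-homomorphism $\pi_1(SO(n))\to\pi_n(S^{n-1})$ is onto. So the second obstruction can be removed by rotating the values near $a$ through a suitable loop.
\end{proof}

\subsection*{Families}
Let $\GG$ be the identity component of the group of diffeomorphisms of $M$ commuting with $g$, and let $\GG_a$ be the stabilizer of $a$. Isotopies of $N$ lift to $\GG$, so isotopy extension is available in $\GG$. A \emph{family} over a closed manifold $X$ is a smooth map $\Psi\colon X\to\GG_a$ which is nullhomotopic as a map into $\GG$. We write $A(x)=d\Psi_x(a)\in GL_n^+$. Consider two statements.

\smallskip
\begin{itemize}
\item[$(\mathrm P_d)$] For every family over a closed manifold $X$ of dimension $\le d$, the map $X\to\RR^n\setminus\{0\}$, $x\mapsto A(x)e$, is nullhomotopic.
\item[$(\mathrm Q_d)$] For every family over a closed manifold $X$ of dimension $\le d$, the map $X\times\partial B\to\RR^n\setminus\{0\}$, $(x,z)\mapsto V(\Psi_x(z))$, is nullhomotopic.
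\end{itemize}
\smallskip

Both are empty for $d<0$. The diffeomorphisms in \eqref{crit} can be chosen in $\GG$, and over $S^{m-1}$ they form a family. So our aim is $(\mathrm P_{m-1})$.

We put the nullhomotopy of a family $\Psi$ over $X$ into a normal form. Fix $\Lambda\in\GG$ with $o:=\Lambda^{-1}(a)\notin B$. Choose $\Psi_{x,t}\in\GG$, $(x,t)\in X\times[0,1]$, with $\Psi_{x,0}=\Lambda$ and $\Psi_{x,1}=\Psi_x\Lambda$. The map
\[
\gamma(x,t)=\Psi_{x,t}^{-1}(a)
\]
equals $o$ for $t=0,1$. Make $\gamma$ transverse to $a$, and expand a small ball around $a$ onto $B$ by an isotopy fixing $o$. These deformations of $\gamma$ lift to deformations of $\Psi_{x,t}$ with fixed ends. Afterwards
\begin{equation}\label{normal}
\gamma^{-1}(B)=C\times B\subset X\times(0,1),\qquad\gamma(c,z)=z,
\end{equation}
where $C$ is a closed manifold of dimension $\dim X+1-n$. On this subset we write $\Psi_{c,z}$ for $\Psi_{x,t}$, so that $\Psi_{c,z}(z)=a$. The diffeomorphisms $\Psi_{c,a}$ form a family over $C$, the \emph{derived family}. By equivariance,
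\begin{equation}\label{hits}
\Psi_{x,t}(y)\in\{a,b\}\iff\gamma(x,t)\in\{y,gy\}.
\end{equation}

\begin{Lem}\label{QP}
$(\mathrm Q_{d+1-n})$ implies $(\mathrm P_d)$.
\end{Lem}

\begin{proof}
Put $S(x,t)=V(\Psi_{x,t}(a))$. For $t=0$ this is a nonzero constant. For $t=1$ it is homotopic in $\RR^n\setminus\{0\}$ to $x\mapsto A(x)e$: move $\Lambda(a)$ to $a$ as in the proof of theorem \ref{three}. By \eqref{hits} the zero set of $S$ is $C\times\{a,b\}$. It suffices to show that $S|C\times\partial B$ is nullhomotopic in $\RR^n\setminus\{0\}$, for then $S$ can be redefined on $C\times B$ without zeros.

Choose $\Lambda_z\in\GG$, $z\in B$, with $\Lambda_z(a)=z$ and $\Lambda_a=\id$, and put $h(z)=\Lambda_z^{-1}(a)$. Then
\[
S(c,z)=V\big((\Psi_{c,z}\Lambda_z)(h(z))\big),\qquad\Psi_{c,z}\Lambda_z\in\GG_a .
\]
We have $h^{-1}(a)=\{a\}$ and $h^{-1}(b)=\{b\}$. The derivatives of $h$ at these points are $-\id$ and $-dg\circ d\Lambda_b^{-1}$. Both preserve orientation. Hence $h|\partial B$ represents the sum of the small spheres around $a$ and $b$ in the simply connected space $M\setminus\{a,b\}$. It is thus homotopic there to the inclusion of $\partial B$.

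Moreover, contracting $B$ to $a$ deforms $\Psi_{c,z}\Lambda_z$ to $\Psi_{c,a}$ within $\GG_a$. So $S|C\times\partial B$ is homotopic to the map which $(\mathrm Q_{d+1-n})$ assigns to the derived family.
\end{proof}

\begin{Lem}\label{PQ}
Assume that $\eps=0$, or $n\equiv0\ (4)$, or $d\le n-1$. Then $(\mathrm P_d)$ implies $(\mathrm Q_d)$.
\end{Lem}

\begin{proof}
Let $\Psi$ be a family over $X$, $\dim X\le d$. By $(\mathrm P_d)$ the map $A$ is homotopic into $SO(n-1)$. After deforming $\Psi$ in $\GG_a$ we may assume that $A(x)\in SO(n-1)$ for all $x$.

\smallskip
\emph{Step 1: the obstruction is a Whitehead product.}
Let $\hat M$ be obtained from $M$ by replacing $a$ and $b$ by their spheres of tangent directions $S_a=S_b=S^{n-1}$. It is simply connected. The maps $g$, $\Psi_x$, $r:=V/|V|$ and $L_s/|L_s|$ extend continuously to $\hat M$. The diffeomorphism $\Psi_x$ acts on both spheres by $A(x)$, and $r|S_a=\id$, $r|S_b=\tau$.

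Fix a path $\rho$ in $\hat M$ from $e\in S_a$ to $e\in S_b$. Then
\[
\varphi(x)=r\circ\Psi_x\circ\rho
\]
is a loop in $S^{n-1}$ based at $e$. We also regard $\varphi$ as a map $\Sigma X_+\to S^{n-1}$.

The sphere $\partial B$ is homotopic to the sum of $S_a$ and $S_b$, joined by $\rho$. So the map in $(\mathrm Q_d)$ corresponds to
\[
X\to\Omega^{n-1}(S^{n-1},e),\qquad x\mapsto A(x)+\varphi(x)\cdot(\tau A(x)).
\]
Here the dot denotes the action of loops by change of base point. We define it by inserting the loop radially around $e$; then
\[
\varphi(x)\cdot(\tau A(x))=(\varphi(x)\cdot\id)\circ\tau A(x).
\]

Suppose that $[\varphi,\iota_{n-1}]=0$. Then $\varphi\vee\id$ extends over $\Sigma X_+\times S^{n-1}$, which shows that $x\mapsto\varphi(x)\cdot\id$ is homotopic to the constant map with value $\id$. Our map is then homotopic to
\[
x\mapsto A(x)+\tau A(x)=A(x)\circ(\id+\tau).
\]
This is nullhomotopic, since $\id+\tau$ has degree zero. It remains to prove that $[\varphi,\iota_{n-1}]=0$.

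\smallskip
\emph{Step 2: a bordism description of $E\varphi$.}
A \emph{$\tau$-loop} is a path, parametrized by $[0,2]$, which leads from a point $v$ to $\tau v$. The $\tau$-loops in $\RR^n$ are the sections of a vector bundle $\RR^n_\tau$ over $S^1=[0,2]/(0\sim2)$. An identification of a normal bundle with $\RR^n_\tau$ will be called a \emph{$\tau$-framing}. Loops at $e$ are $\tau$-loops.

Let $\beta$ be a path in $\hat M$ from a point $y$ to $gy$. The path $r\Psi_x\beta$, followed by the normalization of $s\mapsto L_s(\Psi_x y)$, is a $\tau$-loop $\Theta_\beta(x)$ in $S^{n-1}$. The space of such paths $\beta$ is connected, so the homotopy class of $x\mapsto\Theta_\beta(x)$ does not depend on $\beta$. For $\beta=\rho$ the second half of $\Theta_\beta(x)$ is a loop independent of $x$, and it can be contracted. Thus every $\Theta_\beta$ is homotopic to $\varphi$ as a map into the space of $\tau$-loops.

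Now use the normal form \eqref{normal} and define a section of $\RR^n_\tau$ over $X\times[0,1]\times S^1$ by
\[
T(x,t,s)=\begin{cases}V(\Psi_{x,t}(\zeta(s))),&0\le s\le1,\\ L_{s-1}(\Psi_{x,t}(a)),&1\le s\le2.\end{cases}
\]
We reparametrize so that it is stationary near $s=0,1,2$. It has no zeros for $t=0,1$. For $t=0$ it is independent of $x$, hence homotopic to $e$. For $t=1$ it is, up to normalization, $\Theta_\beta$ with $\beta=\Lambda\circ\zeta|[0,1]$, hence homotopic to $\varphi$.

Consequently the $\tau$-framed zero set of $T$ is bordant to that of $(1-t)e+t\varphi$. The latter lies in $X\times(0,1)\times(0,2)$ and corresponds to $\pm E\varphi$ under the Pontryagin--Thom construction.

By \eqref{hits} the zero set of $T$ is $C\times K$, for a closed curve $K\subset B\times S^1$ which covers $S^1$ twice. Its normal bundle is the tangent bundle of $B$. Differentiating $\Psi_{c,z}(z)=a$ shows that the derivative of $z\mapsto\Psi_{c,z}(y)$ at $z=y$ is
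\[
D(y):=-d\Psi_{c,y}(y)\in GL_n^+ .
\]
By equivariance its derivative at $z=gy$ is $D(gy)$. So the points of $K$ and the framing there are as follows, with $0\le s\le1$:
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
(\zeta(s),s)&(\zeta(s+1),s)&(b,1+s)&(a,1+s)\\ \hline
D(\zeta(s))&\tau D(\zeta(s+1))&D(b)&\ell_s\tau D(a)
\end{array}
\end{equation}
For any map $D\colon Z\to GL_n^+$ let $K_D$ denote $K$ with the $\tau$-framing \eqref{table}.

\smallskip
\emph{Step 3: the curve $K_\id$ is nullbordant if $\eps=0$.}
Define a section $T_0$ of $\RR^n_\tau$ over $B\times S^1$. For $0\le s\le1$ let $T_0(z,s)=V(u-s,v)$ if $z=(u,v)\in U$, and $T_0(z,s)=e$ if $z\notin U$. For $1\le s\le2$ let $T_0(z,s)=L_{s-1}(z)$.

Comparison with \eqref{table} shows that the $\tau$-framed zero set of $T_0$ is $K_F$. Since $T_0=e$ on $\partial B\times S^1$, the linear homotopy to $e$ shows that $K_F$ is nullbordant. If $\eps=0$, then $F|Z$ is nullhomotopic, and so $K_\id$ is nullbordant too.

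\smallskip
\emph{Step 4: computation of $E^3\varphi$.}
In step 2 the matrix $D$ depends on $(c,y)\in C\times B$. Up to homotopy it is the derivative of the derived family. Apply $(\mathrm P_d)$ to this family. We may then assume that $D=A'(c)$ for a map $A'\colon C\to SO(n-1)$.

Multiply the ambient manifold and the bundle $\RR^n_\tau$ by $\RR^2$. The loop $\ell_s\oplus\id$ is homotopic in $SO(n+2)$ to a loop which rotates only the two new coordinates. We make this replacement in \eqref{table}. Now $A'(c)\oplus\id$ commutes with all other factors in the table. So the framing of $C\times K$ is that of $K_\id$, composed with the automorphism $A'(c)\oplus\id$ of $\RR^n_\tau\oplus\RR^2$. Any $\tau$-framed bordism of $K_\id$ in $B\times\RR^2\times S^1$ therefore induces one of $C\times K$.

Bordism classes of such curves are the components of the space of $\tau$-loops in $\Omega^{n+2}S^{n+2}$, where $\tau$ acts on the target sphere. This action is $-1$ on $\pi_0=\ZZ$. Hence every $\tau$-loop can be deformed into an ordinary loop at the constant map. As $\pi_1=\ZZ_2$, the curve $K_\id$ is bordant to a curve which represents $\delta\cdot(\id_{S^n}\wedge\eta_2)$ with $\delta\in\{0,1\}$. By step 3 we can take $\delta=0$ if $\eps=0$.

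It follows that $C\times K$ is bordant to a submanifold which represents
\[
\delta\cdot(\omega\wedge\eta_2)=\delta\cdot\eta_{n+2}\circ E^3\omega .
\]
Here $\omega\colon\Sigma X_+\to S^n$ corresponds to $C\times\{a\}\subset X\times(0,1)$, framed by $A'$.

Bordism classes in $X\times(0,1)\times\RR^2\times S^1$ are the components of the space of $\tau$-loops in $\mathrm{Map}_*(\Sigma^3X_+,S^{n+2})$. Evaluate $\tau$-loops at $0$. The exact sequence of this fibration shows that two ordinary loops lie in the same component only if they differ by an element of the form $\xi-\tau\circ\xi$. So
\[
\pm E^3\varphi=\xi-\tau\circ\xi+\delta\cdot\eta_{n+2}\circ E^3\omega\qquad\text{for some }\xi\in[\Sigma^4X_+,S^{n+2}].
\]

\smallskip
\emph{Step 5: conclusion.}
One more suspension turns $\xi-\tau\circ\xi$ into $2E\xi=(2\iota)\circ E\xi$. We have $n-2\ge4$, and $[\iota_{n-1},\iota_{n-1}]$ is killed by $2$. Lemma \ref{bb} thus gives
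\begin{equation}\label{last}
[\varphi,\iota_{n-1}]=\delta\cdot[\iota_{n-1},\iota_{n-1}]\circ\eta_{2n-3}\circ E^{n-2}\omega .
\end{equation}
If $\eps=0$, then $\delta=0$. If $n\equiv0\ (4)$, then
\[
[\iota_{n-1},\iota_{n-1}]\circ\eta_{2n-3}=[\iota_{n-1},\eta_{n-1}]=0
\]
(a classical fact, see \cite[(3.3)]{KR}).

Finally let $d\le n-1$. By Hopf's theorem $\omega$ is an element of $H^n(\Sigma X_+;\ZZ)$. Its reduction mod $2$ is the pullback of the top class of $M$ under $\gamma\colon\Sigma X_+\to M$. Now $M$ is not a mod $2$ homology sphere, for otherwise $g$ would have Lefschetz number $2$. By Poincar\'e duality its top class mod $2$ is a product of classes of positive degree, so it vanishes on every suspension. Hence $\omega$ is divisible by $2$, and \eqref{last} is zero again.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}\,{\rm(ii)}]
In cases (a), (b) and (c) lemma \ref{PQ} applies to all $d$; see \eqref{epszero}. Lemmas \ref{QP} and \ref{PQ} then give $(\mathrm P_d)$ and $(\mathrm Q_d)$ for all $d$ by induction.

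Without these assumptions the same induction gives $(\mathrm Q_{n-1})$. Lemma \ref{QP} yields $(\mathrm P_{2n-2})$, which settles case (d).
\end{proof}

The term \eqref{last} is the only point at which the proof breaks down in the situation of question \ref{open}.

\section{Minimum numbers}\label{sec4}

The following argument is the analogue, for minimum numbers, of the reduction to the root case in \cite[\S5]{K2}.

\begin{proof}[Proof of theorem \ref{mcc}]
If $k=\infty$, then $i_*$ is onto and all pairs are loose \cite[1.3 and \S2]{K2}. So let $k$ be finite, and let $\pi\colon M\to N$ be the covering map. Consider the subspaces
\[
\{(x,y)\mid x\ne y\}\quad\text{and}\quad\{(x,y)\mid\pi x\ne\pi y\}
\]
of $M\times M$. Both are simply connected, because $n\ge3$. Let $\mathcal L_M$ and $\mathcal L_N$ be the images of their $m$-th homotopy groups in $\pi_m(M)\oplus\pi_m(M)$. These subgroups consist of the pairs which are loose in $M$, and of the pairs whose projections are loose in $N$, respectively. Both contain the diagonal, since $\partial=0$.

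The two subspaces fibre over the second factor. The fibre is $M$ minus one point in the first case and $M$ minus an orbit of $\pi_1(N)$ in the second. A finite set lies in a ball. So both fibres have the same image $I$ in $\pi_m(M)$, and $I$ corresponds to $i_*\pi_m(N\setminus\{*\})$. In either subgroup the elements of the form $(\alpha,0)$ are those with $\alpha\in I$. Therefore
\[
\mathcal L_M=\mathcal L_N=\{(\alpha,\beta)\mid\alpha-\beta\in I\}.
\]
This proves the looseness criterion.

The coincidence set of a pair $(f_1,f_2)$ is the disjoint union of the $k$ closed sets $\{\tilde f_1=g\tilde f_2\}$, where $g$ runs through the deck transformations. If it has fewer than $k$ path components, one of these sets is empty. Then $([\tilde f_1],[g\tilde f_2])\in\mathcal L_M=\mathcal L_N$, and $(f_1,f_2)$ is loose. So $\MCC\ge k$ for pairs which are not loose. The bound $\MCC\le k$ holds whenever $n\ne2$ \cite[1.2]{K1}.
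\end{proof}

\section{Roots}\label{sec5}

In this section we prove theorem \ref{roots}. Recall from \cite[\S3]{K2} that $\deg^\#(f)$ is the bordism class of the preimage of a regular value, with a framing and a map to $\Omega N$. Both are obtained by contracting the preimage in $S^m$. We use two consequences of this description.

First let $u\in\pi_n(N)$ and $\beta\in\pi_{m-1}(S^{n-1})$. Contracting along meridians, which $E\beta$ preserves, we see that
\begin{equation}\label{nat}
\deg^\#(u\circ E\beta)=\deg^\#(u)\circ E\beta .
\end{equation}

Second, suppose that $f$ maps one hemisphere into a ball of $N$ by the cone on $\alpha\colon S^{m-1}\to S^{n-1}$, and maps the other hemisphere into the complement of the open ball. The contraction can be made in the first hemisphere, so the loop data are trivial. Hence
\begin{equation}\label{cone}
\deg^\#(f)=0\quad\text{if }E\alpha=0 .
\end{equation}

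We write $P^j(c)=S^{j-1}\cup_ce^j$ for Moore spaces. For an odd prime $p$ we quote two results.

\begin{itemize}
\item (Toda \cite{T2}; for $p=3$ see also \cite{T1}.) In the stem $2p(p-1)-2$ the $p$-primary homotopy group of $S^{2p-1}$ is $\ZZ_{p^2}$, and that of $S^{2p+1}$ is $\ZZ_p$.
\item (Cohen, Moore and Neisendorfer \cite{CMN}; for $p=3$ see \cite{Ne}.) Let $n\ge3$ be odd and let $\mathcal F_p$ be the homotopy fibre of the pinch map $P^n(p)\to S^n$. Then the bottom sphere $S^{n-2}$ is a $p$-local retract of $\Omega\mathcal F_p$.
\end{itemize}

\begin{proof}[Proof of theorem \ref{roots}\,{\rm(i)}]
Put $l=(p+1)/2$, $n=4l-1=2p+1$ and $m=2p^2-1$. By Bott periodicity there is a complex $l$-plane bundle over $S^{2l}$ with Euler number $(l-1)!$. Pull it back by a map of degree $p$, and let $q\colon M\to S^{2l}$ be its unit sphere bundle. The Euler number $c=(l-1)!\,p$ is divisible by $p$ exactly once. The manifold $M$ is simply connected, and $M\setminus\{*\}\simeq P^{2l}(c)$, where $q$ restricts to the pinch map. The $k$-th roots of unity act freely on $M$. Let $N$ be the quotient and $\pi\colon M\to N$ the projection.

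The obstruction to lifting $[\iota_{2l},\iota_{2l}]$ to $M$ lies in the finite group $\pi_{2p}(S^p)$. It is divisible by $p^2$, because the bundle is a pullback by a map of degree $p$. The $p$-primary part of this group is zero for $p>3$ and $\ZZ_3$ for $p=3$. So there is a map $u\colon S^n\to M$ with $q\circ u=t[\iota_{2l},\iota_{2l}]$ and $t$ prime to $p$.

The Hopf invariant of $q\circ u$ is $\pm2t$, and $u$ has degree $d=\pm2tc$. To see the latter, let $\varpi$ be a form of total volume one on $S^{2l}$ and let $\psi$ be an angular form on $M$. Then $d\psi=\pm c\,q^*\varpi$ and $\int_Mq^*\varpi\wedge\psi=\pm1$. Now apply the integral formula for the Hopf invariant.

Let $\theta'\in\pi_{m-2}(S^{n-2})$ have order $p^2$, and put $\theta=E^2\theta'$. By Toda's result $p\theta=0$. Define $f=\pi\circ u\circ\theta$.

The group $\pi_n(S^n\wedge(\Omega N)^+)$ is free abelian on $\pi_1(N)$, and all coordinates of $\deg^\#(\pi u)$ are $\pm d$. Thus $\deg^\#(\pi u)=\xi\circ(d\iota_n)$ for some $\xi$. By \eqref{nat},
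\[
\deg^\#(f)=\xi\circ(d\theta)=0 .
\]
In particular $\mathrm N^\#(f,y_0)=0$.

Suppose that $[f]$ lies in the image of $i_*$. Then $u\circ\theta$ factors through $P^{2l}(c)=\Sigma Y$, where $Y=P^{2l-1}(c)$. The James--Hopf invariant of $q\circ u\circ\theta$ is $\pm2t\theta$. By naturality it lifts through
\[
\Sigma Y\wedge Y\longrightarrow\Sigma S^{2l-1}\wedge Y=P^n(c)\longrightarrow S^n .
\]
There is a map $P^n(c)\to P^n(p)$ of degree $c/p$ on the top cell, and $2tc/p$ is prime to $p$. Hence $\theta$ lifts to $P^n(p)$, and its image under the connecting homomorphism $\pi_m(S^n)\to\pi_{m-1}(\mathcal F_p)$ is zero.

The connecting map $\Omega S^n\to\mathcal F_p$ has degree $\pm p$ on the bottom cells. So this image is adjoint to the composite of $\pm p\theta'$ with $S^{n-2}\to\Omega\mathcal F_p$. The retraction of Cohen, Moore and Neisendorfer gives $p\theta'=0$, a contradiction.

Since $n$ is odd we have $\partial=0$, and theorem \ref{mcc} gives $\MCC(f,y_0)=k$.
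\end{proof}

The second example uses the halving of the Whitehead square $w=[\iota_{15},\iota_{15}]$, as do the selfcoincidence examples of \cite{GR}. We need the relations
\[
w=2\sigma_{15}^2,\qquad\eta_{14}\circ\sigma_{15}^2=0
\]
from \cite[Chapters VI and X]{T1}.

\begin{proof}[Proof of theorem \ref{roots}\,{\rm(ii)}]
Embed $P^8(2)=\Sigma^6\RP(2)$ as a subcomplex of $S^{17}$. Let $W$ be a smooth regular neighbourhood, let $W'$ be the closure of its complement, and put $N=\partial W$. By general position $N$ and $W'$ are simply connected. By Alexander duality $W'\simeq P^9(2)$.

Let $N_0$ be $N$ minus an open ball, and let $\phi\in\pi_{15}(N_0)$ be the boundary sphere. By the Mayer--Vietoris sequence $H_j(N_0)\cong H_j(W)\oplus H_j(W')$ for $j>0$. So $N_0$ has the homotopy type of a $9$-complex, and the map $N_0\to W\times W'$ lifts to a homotopy equivalence $N_0\simeq P^8(2)\vee P^9(2)$.

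The class $\phi$ dies in $W\times W'$. It therefore lifts to the fibre $\Omega P^8(2)*\Omega P^9(2)$ of the inclusion of the wedge into the product. This fibre is $13$-connected, and $H_{15}=\ZZ_2$. The kernel of its Hurewicz homomorphism in degree $15$ consists of composites with $\eta_{14}$. Hence $2\phi=\xi\circ\eta_{14}$ for some $\xi\in\pi_{14}(N_0)$, and
\[
\phi\circ w=(2\phi)\circ\sigma_{15}^2=\xi\circ\eta_{14}\circ\sigma_{15}^2=0 .
\]
A nullhomotopy of $\phi\circ w$ and the cone on $w$ fit together to a map $f\colon S^{30}\to N$. Since $Ew=0$, \eqref{cone} gives $\deg^\#(f)=0$.

Let $\mathcal F$ be the space of paths from the centre of the ball to $N_0$; it is the homotopy fibre of $N_0\to N$. The radii define a map $j\colon S^{15}\to\mathcal F$. The connecting homomorphism takes $[f]$ to $\pm j\circ w$. So it remains to show that $j\circ w\ne0$.

The collapse $\kappa\colon N\to N/N_0=S^{16}$ induces a map $\bar\kappa\colon\mathcal F\to\Omega S^{16}$, and $\bar\kappa\circ j$ is the inclusion of the bottom cell. We use homology with coefficients in $\ZZ_2$. Let $\mathcal P$ be the contractible space of all paths starting at the centre. Excision gives isomorphisms
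\[
H_{30}(\mathcal F)\cong H_{31}(\mathcal P,\mathcal F)\cong H_{15}(\Omega N),
\]
which are natural with respect to $\kappa$. They identify $\bar\kappa_*$ in degree $30$ with $(\Omega\kappa)_*\colon H_{15}(\Omega N)\to H_{15}(\Omega S^{16})$. Since $H^7(N)\ne0$, the top cohomology class of $N$ is a product, and it vanishes on $\Sigma\Omega N$. Thus $\bar\kappa_*=0$ in degree $30$.

If $j\circ w=0$, then $j$ extends over $J_2=S^{15}\cup_we^{30}$, the $30$-skeleton of $\Omega S^{16}$. The composite $J_2\to\mathcal F\to\Omega S^{16}$ differs from the inclusion by an element of $\pi_{31}(S^{16})$ on the top cell. By Adams' theorem \cite{Ad} this element has even Hopf invariant. So the composite is nonzero on $H_{30}$, a contradiction.
\end{proof}

\end{document}
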